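\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sinf}{\mathbb{S}_\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\id}{\mathrm{id}}
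\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{\mathrm{distr}}{=}}
\begin{document}
\title[An extended de Finetti theorem with a converse]{A noncommutative extended de Finetti theorem\\ with a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L53; Secondary 60G09, 46L54}
\keywords{Noncommutative de Finetti theorem, exchangeability, spreadability, commuting squares, amalgamated free products}

\begin{abstract}
K\"ostler proved that a spreadable sequence of noncommutative random variables is independent over its tail algebra, in the sense of commuting squares. We strengthen this conclusion to a condition on triples of index sets, which we call flag independence, and we prove a converse. A random sequence is conditionally flag independent if and only if it arises from an exchangeable sequence, or equivalently from a spreadable one, by composing each variable with an embedding of the domain. For stationary sequences the embeddings can be taken from the orbit of a single gauge symmetry.

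Flag independence agrees with K\"ostler's notion for two variables and in classical probability. For three variables it is strictly stronger, and it does not even follow from the presence of a cube of commuting squares.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and main result}

In classical probability three properties of an infinite random sequence coincide: it is exchangeable, it is spreadable, it is conditionally i.i.d.\ \cite[Theorem 1.1]{Kal05}. K\"ostler \cite{Kos10} carried the passage from symmetry to independence over to von Neumann algebras. The passage back is lost there, and one may ask whether the independence he found is all that the symmetry provides. We show that it is not, and we determine the exact notion.

We work in the setting of \cite{Kos10}. A \emph{probability space} $(\cM,\psi)$ is a von Neumann algebra with separable predual and a faithful normal state. A von Neumann subalgebra $\cN$ is \emph{conditioned} if the $\psi$-preserving conditional expectation $E_\cN$ exists. A \emph{random variable} is a state-preserving unital $*$-homomorphism between probability spaces with conditioned range. A \emph{random sequence} $\scrI$ consists of random variables $\iota_k\colon(\cA_0,\varphi_0)\to(\cM,\psi)$, $k\in\N$. Its distribution is the collection of its mixed moments. It is \emph{exchangeable}, \emph{spreadable} or \emph{stationary} if this distribution is invariant under finite permutations, passage to subsequences or the shift, respectively. Put
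\[
\cM_I=\bigvee_{k\in I}\iota_k(\cA_0),\qquad \cM^\tail=\bigcap_n\cM_{\{n,n+1,\dots\}}.
\]
The sequence is \emph{minimal} if $\cM_{\N}=\cM$. It is \emph{full $\cN$-independent} if
\[
E_\cN(xy)=E_\cN(x)E_\cN(y)\qquad(x\in\cN\vee\cM_I,\ y\in\cN\vee\cM_J,\ I\cap J=\emptyset).
\]

\begin{Theorem}[\cite{Kos10}]\label{thm:koestler}
An exchangeable random sequence is spreadable, and a spreadable one is stationary and full $\cM^\tail$-independent. Both converses fail.
\end{Theorem}

The counterexamples come from braid groups \cite{GK09}. Equivalences have since been recovered by changing the symmetry. Quantum exchangeability and quantum spreadability characterize identically distributed free sequences over the tail \cite{KS09,Cur11}. Del Vecchio and Rossi \cite{DR26} extend Theorem \ref{thm:koestler} to non-faithful states and obtain a three-block factorization which, among stationary processes, characterizes a weakened form of spreadability. Spreadability itself has an algebraic description by semi-cosimplicial objects \cite{EGK17,EGK26}.

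Here we keep the symmetries and sharpen the independence. Any converse has to allow for one fact. Independence is a property of the ranges $\iota_k(\cA_0)$ and passes to their subalgebras, whereas symmetry may be destroyed by perturbing the domain of a single variable \cite[Section 5]{Kos10}. This leads to the next definition. An \emph{extension} of $(\cM,\psi)$ is a probability space which contains $\cM$ as a conditioned subalgebra and whose state, again written $\psi$, extends the given one.

\begin{Definition}
Let $\kappa=(\kappa_k)_{k\in\N}$ be a random sequence from some $(\cB_0,\chi_0)$ to an extension of $(\cM,\psi)$, with tail algebra $\cT$. Then $\scrI$ is an \emph{$\cN$-transversal} of $\kappa$ if
\[
\iota_k(\cA_0)\subset\kappa_k(\cB_0)\quad(k\in\N)\qquad\text{and}\qquad E_\cT|_\cM=E_\cN .
\]
\end{Definition}

The first requirement says that $\iota_k=\kappa_k\circ j_k$ for random variables $j_k\colon\cA_0\to\cB_0$. Every sequence is an $\cM^\tail$-transversal of itself. For the new notion of independence, let $[X]$ denote the closed linear span of a set $X$ in the GNS space of $\psi$.

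\begin{Definition}
Let $m\ge1$. An \emph{$m$-flag system} on a countable set $\Lambda$ is an increasing family $(\cP_I)_{I\subset\Lambda}$ of conditioned subalgebras of a probability space whose conditional expectations $E_I$ satisfy
\begin{equation}\label{eq:flag}
E_K(\cP_{I_1}\cP_{I_2}\cdots\cP_{I_m})\subset[\cP_{I_1\cap K}\,\cP_{I_2\cap K}\cdots\cP_{I_m\cap K}]
\end{equation}
for all $I_1,\dots,I_m,K\subset\Lambda$. Its \emph{base} is $\cP_\emptyset$. The sequence $\scrI$ is \emph{$m$-flag $\cN$-independent} if some extension of $(\cM,\psi)$ carries an $m$-flag system on $\N$ with
\[
\iota_k(\cA_0)\subset\cP_{\{k\}}\quad(k\in\N)\qquad\text{and}\qquad E_\emptyset|_\cM=E_\cN .
\]
We write \emph{flag} for $2$-flag.
\end{Definition}

For $m=1$, condition \eqref{eq:flag} reads $E_KE_I=E_{I\cap K}$, so a $1$-flag system is a cube of commuting squares. For $m=2$ and group algebras $\cP_I=L(G_I)$ it reads $G_K\cap G_IG_J=G_{I\cap K}G_{J\cap K}$. This is the familiar criterion for a coset complex to be a flag complex, the property which appears in Gromov's link condition \cite[II.5]{BH99}, and it explains the name.

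\begin{Theorem}\label{thm:main}
Let $\scrI$ be a random sequence in $(\cM,\psi)$ and let $\cN$ be a conditioned subalgebra with $\cM=\cN\vee\cM_{\N}$. Consider the conditions:
\begin{enumerate}
\item[(A)] $\scrI$ is an $\cN$-transversal of an exchangeable sequence;
\item[(B)] $\scrI$ is an $\cN$-transversal of a spreadable sequence;
\item[(F$_\infty$)] $\scrI$ is $m$-flag $\cN$-independent for every $m$;
\item[(F$_2$)] $\scrI$ is flag $\cN$-independent;
\item[(F$_1$)] $\scrI$ is $1$-flag $\cN$-independent;
\item[(D)] $\scrI$ is full $\cN$-independent.
\end{enumerate}
Then
\[
\mathrm{(A)}\Leftrightarrow\mathrm{(B)}\Leftrightarrow\mathrm{(F_\infty)}\Leftrightarrow\mathrm{(F_2)}\Rightarrow\mathrm{(F_1)}\Rightarrow\mathrm{(D)}.
\]
Neither of the last two implications can be reversed, even if $\scrI$ is stationary, $\psi$ is a trace and $\cN=\cM^\tail=\C$.
\end{Theorem}

In particular, a minimal spreadable sequence is flag $\cM^\tail$-independent. This is strictly more than the conclusion of Theorem \ref{thm:koestler}. It is also optimal: every property which exchangeable sequences have over their tail algebras, and which passes to transversals, follows from flag independence.

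Stationarity has an exact counterpart too. A \emph{gauge symmetry} of $\kappa$ is a random variable $\gamma$ from $(\cB_0,\chi_0)$ to itself with $(\kappa_k\circ\gamma)_k\eqd(\kappa_k)_k$.

\begin{Theorem}\label{thm:stationary}
The following are equivalent for a minimal random sequence $\scrI$:
\begin{enumerate}
\item[(a)] $\scrI$ is stationary and flag $\cM^\tail$-independent;
\item[(b)] $\scrI$ is an $\cM^\tail$-transversal of an exchangeable sequence $\kappa$, with $\iota_k=\kappa_k\circ\gamma^k\circ j$ for a gauge symmetry $\gamma$ of $\kappa$ and a random variable $j$.
\end{enumerate}
\end{Theorem}

One would like to replace the condition $E_\cT|_\cM=E_\cN$ by $\cT=\cN$. This is possible whenever there is a flag system with base $\cN$ (Theorem \ref{thm:converse}). It is impossible in general (Theorem \ref{thm:tail}).

Several ideas are borrowed. Rational indices are used for Ryll-Nardzewski's theorem by Jahel and Tsankov \cite{JT22}. Their Proposition 3.2, which rests on \cite{Tsa12}, contains the Hilbert space statement behind the case $m=1$ of our Theorem \ref{thm:forward}. Using spare indices as hidden variables goes back to the Aldous--Hoover theory \cite[Chapter 7]{Kal05}. Our converse copies one variable at a time, in the spirit of the inflation technique for causal networks \cite{WSF19,NW20}. The copies are made by amalgamated free products, which serve to prescribe tail algebras in \cite{DK14} and to build graph products in \cite{CF17}. The new points are the role of \eqref{eq:flag} with $m=2$, its stability under amalgamation, and the resulting equivalences.

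The paper is organized as follows.

Section \ref{sec:prelim} collects standard tools. Section \ref{sec:flag} proves the elementary implications and compares flag independence with full independence.

Section \ref{sec:forward} derives flag independence from spreadability. The argument uses neither Theorem \ref{thm:koestler} nor an ergodic theorem.

Section \ref{sec:amalgam} shows that flag systems can be amalgamated. From this we build exchangeable sequences in Section \ref{sec:converse} and gauge symmetries in Section \ref{sec:stationary}.

Sections \ref{sec:examples} and \ref{sec:tail} contain the counterexamples. Section \ref{sec:applications} treats commuting squares and group algebras.

\section{Preliminaries and terminology}\label{sec:prelim}

We regard $\cM$ as a subspace of its GNS space $L^2(\cM)$, with $\langle x,y\rangle=\psi(x^*y)$. If $\cA$ is conditioned, $E_\cA$ extends to the orthogonal projection $e_\cA$ onto $[\cA]$; hence $\cM\cap[\cA]=\cA$. For a system $(\cP_I)$ we write $e_I$ for these projections. By Takesaki's theorem \cite[IX.4.2]{Tak03}, a subalgebra is conditioned if and only if it is invariant under the modular group $\sigma_t$. So joins and intersections of conditioned subalgebras are conditioned, and random variables intertwine modular groups. By Kaplansky's density theorem, it suffices to check \eqref{eq:flag} for factors from strongly dense $*$-subalgebras.

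We use four standard facts.

\smallskip\noindent
(P1) Two families of unital $*$-homomorphisms into von Neumann algebras with faithful normal states, having the same domains and the same mixed moments, are related by a state-preserving isomorphism of the von Neumann algebras they generate.

\smallskip\noindent
(P2) An increasing sequence of extensions has an inductive limit. It is a probability space which extends all members and is generated by them. Compatible state-preserving automorphisms extend to it. (Compare \cite[Section 2]{Kos10}.)

\smallskip\noindent
(P3) Let $\cP^\nu$ be countably many extensions of $(\cD,\psi)$. A \emph{reduced word} is a product $x_1\cdots x_n$ with $n\ge1$, $x_l\in\cP^{\nu_l}\cap\ker E_\cD$ and $\nu_l\ne\nu_{l+1}$. There is a common extension of the $\cP^\nu$, generated by them, in which $E_\cD$ vanishes on all reduced words. This is the \emph{amalgamated free product} over $\cD$, and its mixed moments are determined by these rules \cite{VDN92,Ued99}.

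\smallskip\noindent
(P4) Call $a$ \emph{analytic} if $t\mapsto\sigma_t(a)$ extends to an entire function. The analytic elements form a $*$-algebra which is stable under each $E_\cA$ and meets each conditioned $\cA$ in a strongly dense subalgebra. For analytic $a$, the modular conjugation satisfies $J_\psi a=\sigma_{i/2}(a)^*$, and right multiplication by $a$ extends to the bounded operator $R_a=J_\psi\sigma_{i/2}(a)^*J_\psi$. These operators generate $\cM'$, and $R_a^*=R_{\sigma_{-i}(a^*)}$ \cite[Chapters VI and VIII]{Tak03}.

\begin{Lemma}\label{lem:adjoint}
Let $\cA,\cB\subset\cM$ be conditioned and $w\in\cM\cap[\cA\cB]$. Then $w^*\in[\cB\cA]$.
\end{Lemma}

\begin{proof}
The space $[\cA\cB]$ is invariant under $\Delta^{it}$, so it contains $\Delta^{1/2}w$. By (P4), $J_\psi[\cA\cB]=[\cB\cA]$. Finally $w^*=J_\psi\Delta^{1/2}w$.
\end{proof}

The conditions of Theorem \ref{thm:main} involve only the ranges $A_k=\iota_k(\cA_0)$. We use them, and prove the implications, for arbitrary sequences $(A_k)$ of conditioned subalgebras. Finite families are included by putting $A_k=\C$ for the remaining indices. A system on $\Lambda\subset\N$ is then extended by $\cP_I=\cP_{I\cap\Lambda}$.

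\section{Flag systems and conditional independence}\label{sec:flag}

\begin{proof}[Proof of Theorem \ref{thm:main}, elementary parts]
The implications (A) $\Rightarrow$ (B) and (F$_\infty$) $\Rightarrow$ (F$_2$) are clear. Taking $I_1=I_2$ in \eqref{eq:flag} shows that a flag system satisfies
\begin{equation}\label{eq:cs}
E_KE_I=E_{I\cap K},
\end{equation}
which gives (F$_2$) $\Rightarrow$ (F$_1$). Assume (F$_1$). Then $\cN\subset\cP_\emptyset$, so $\cN\vee\cM_I\subset\cP_I$. For disjoint $I,J$ and $x\in\cP_I$, $y\in\cP_J$ we have
\[
E_\emptyset(xy)=E_\emptyset(xE_I(y))=E_\emptyset(x)E_\emptyset(y).
\]
Since $E_\emptyset|_\cM=E_\cN$, this gives (D).
\end{proof}

In two basic cases no extension is needed, and all six conditions coincide.

\begin{Proposition}\label{prop:easy}
Let $(A_k)_{k\in\Lambda}$ be full $\cN$-independent. If $\cM$ is commutative or $|\Lambda|=2$, then $\cP_I=\cN\vee\bigvee_{k\in I}A_k$ is a flag system.
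\end{Proposition}

\begin{proof}
Independence means that $E_K=E_\cN$ on $\cP_{\Lambda\setminus K}$. Hence
\begin{equation}\label{eq:easy}
E_K(x'x''y''y')=x'E_\cN(x''y'')y'\in\cP_{I\cap K}\cP_{J\cap K}
\end{equation}
for $x'\in\cP_{I\cap K}$, $x''\in\cP_{I\setminus K}$, $y''\in\cP_{J\setminus K}$ and $y'\in\cP_{J\cap K}$. If $\cM$ is commutative, the products $x'x''$ and $y''y'$ span dense $*$-subalgebras of $\cP_I$ and $\cP_J$, and we are done. If $|\Lambda|=2$, then \eqref{eq:cs} holds and settles the case of comparable $I,J$. Otherwise $I$ and $J$ are singletons and \eqref{eq:easy} applies.
\end{proof}

The next lemma turns finite counterexamples into stationary ones.

\begin{Lemma}\label{lem:stat}
Let $A_1,\dots,A_p$ be full $\C$-independent and generate the tracial probability space $(M,\tau)$. There is a minimal, stationary, full $\C$-independent random sequence in a tracial extension of $M$ with trivial tail algebra and $A_l\subset\iota_l(\cA_0)$ for $1\le l\le p$. It is $m$-flag $\C$-independent if and only if $(A_1,\dots,A_p)$ is.
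\end{Lemma}

\begin{proof}
Put $\cA_0=A_1\otimes\dots\otimes A_p$. Let $\iota_k$ place $A_l$ in the factor with number $k-l$ of $\bigotimes_{n\in\Z}(M,\tau)$. Restrict to the algebra generated by this stationary sequence, and identify $M$ with the factor $0$. We have $\cM_I=\bigotimes_n\bigvee_{l\in I_n}A_l$, where $I_n=\{l\in\{1,\dots,p\}: n+l\in I\}$. So full independence follows factor by factor. A tail element is independent of every $\cM_{\{0,\dots,n\}}$, hence of itself, and is therefore scalar.

If $(\cP_I)$ is an $m$-flag system for $(A_l)$, then $I\mapsto\bigotimes_n\cP_{I_n}$ is one for $\iota$, as one checks on elementary tensors. The converse follows by restriction.
\end{proof}

\section{Spreadability implies conditional flag independence}\label{sec:forward}

\begin{Theorem}\label{thm:forward}
A minimal spreadable random sequence $\kappa$ with tail algebra $\cT$ is $m$-flag $\cT$-independent for every $m$. One system serves for all $m$.
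\end{Theorem}

This gives (B) $\Rightarrow$ (F$_\infty$) in Theorem \ref{thm:main}. Indeed, under (B) we have $\cN\subset\cT$, so $\cM$ lies in the algebra generated by $\kappa$, and a system for $\kappa$ is a system for $\scrI$.

We first extend $\kappa$ to rational indices. Exhaust $\Q$ by finite sets $F_1\subset F_2\subset\cdots$ with $|F_r|=r$, and label $\kappa_0,\dots,\kappa_{r-1}$ increasingly by $F_r$. By spreadability and (P1), the algebra at stage $r$ embeds onto a conditioned subalgebra of the algebra at stage $r+1$, with labels preserved. By (P2) we obtain a probability space $(\cR,\psi)$ generated by random variables $(\kappa_t)_{t\in\Q}$ whose mixed moments depend only on the order type of the indices. Put $\cR_U=\bigvee_{t\in U}\kappa_t(\cB_0)$ and identify the original algebra with $\cR_{\N}$. Our system is
\begin{equation}\label{eq:system}
\cP_I=\cR_{T\cup I}\quad(I\subset\N),\qquad\text{where } T=\Q\setminus\N .
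\end{equation}
A \emph{polynomial} is a formal linear combination of words $\kappa_{t_1}(b_1)\cdots\kappa_{t_n}(b_n)$. The same letter denotes its value in $\cR$. Weak limits are taken in $L^2(\cR)$, and $\eps,\delta$ are positive rationals.

\begin{Lemma}\label{lem:move}
Let $S\subset\Q$ be finite or contained in $\N$. Given a polynomial $w$, let $w^\eps$ be obtained by replacing each index $s\in S$ by $s+\eps$. Then $w^\eps\to E_{\cR_{\Q\setminus S}}(w)$ weakly as $\eps\to0$.
\end{Lemma}

\begin{proof}
For small $\eps$ we have $w^\eps\in\cR_{\Q\setminus S}$ and $\|w^\eps\|_2=\|w\|_2$. Let $v$ be a polynomial with indices outside $S$. For small $\eps$ the replacement preserves the order of all indices occurring in $v$ and $w$, so $\langle v,w^\eps\rangle=\langle v,w\rangle$. Such $v$ are dense in $[\cR_{\Q\setminus S}]$.
\end{proof}

For a polynomial $w$ with $p$ distinct indices and a tuple $\bt=(t_1<\dots<t_p)$, let $w(\bt)$ be the result of relabelling these indices increasingly by $\bt$.

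\begin{Lemma}\label{lem:base}
If $\bt$ has entries in $\N$, then $E_{\cR_T}(w(\bt))=E_\cT(w(\bt))$, and this element is the weak limit of $w(\bt+n)$ as $n\to\infty$.
\end{Lemma}

\begin{proof}
For rational $\bt$ put $c(\bt)=E_{\cR_{\Q\setminus\bt}}(w(\bt))$. By Lemma \ref{lem:move}, it is the weak limit of $w(\bt+\eps)$. Suppose that
\[
s_1\le t_1<s_2\le t_2<\dots<s_p\le t_p .
\]
For small $\delta$ and $\eps<\delta$ we have $s_1+\eps<t_1+\delta<s_2+\eps<\dots<t_p+\delta$. This order type does not depend on $\bs,\bt$, and so neither does
\[
\langle c(\bs),c(\bt)\rangle=\lim_{\delta\to0}\lim_{\eps\to0}\langle w(\bs+\eps),w(\bt+\delta)\rangle .
\]
The pairs $(\bs,\bs)$ and $(\bt,\bt)$ are allowed as well. Thus $\langle c(\bs),c(\bt)\rangle=\|c(\bs)\|_2^2=\|c(\bt)\|_2^2$, that is, $c(\bs)=c(\bt)$. In particular $c(\bt)$ does not change when one entry of $\bt$ is increased without reaching the next. Any two tuples can be moved to a common tuple by such steps, starting with the last entry. Hence $c(\bt)=c$ is constant.

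Now let $\bt$ have entries in $\N$. For a polynomial $v$ and large $n$, the indices of $v$ avoid $\bt+n$, so $\langle v,w(\bt+n)\rangle=\langle v,c\rangle$. Thus $w(\bt+n)\to c$ weakly, and $c\in\cT$. Also $c=\lim_\eps w(\bt+\eps)$ lies in $\cR_T$. Both $\cT$ and $\cR_T$ are contained in $\cR_{\Q\setminus\bt}$, so both expectations send $w(\bt)$ to $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
Consider \eqref{eq:system}. Clearly $\kappa_k(\cB_0)\subset\cP_{\{k\}}$, and Lemma \ref{lem:base} gives $E_\emptyset=E_\cT$ on $\cR_{\N}$. Let $x_l$ be a polynomial with indices in $T\cup I_l$, for $l=1,\dots,m$. Apply Lemma \ref{lem:move} with $S=\N\setminus K$. It shows that $E_K(x_1\cdots x_m)$ is the weak limit of $x_1^\eps\cdots x_m^\eps$. For $\eps<1$ the moved indices lie in $T$, so $x_l^\eps\in\cP_{I_l\cap K}$. Closed subspaces are weakly closed, and \eqref{eq:flag} follows.
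\end{proof}

\section{Flag systems are stable under amalgamation}\label{sec:amalgam}

Let $\Lambda$ be a union of countably many sets $\Lambda^\nu$, any two of which meet in the same set $\Gamma$. For each $\nu$, let $(\cP^\nu_I)_{I\subset\Lambda^\nu}$ be a flag system in a probability space $\cP^\nu$. Suppose that all $\cP^\nu$ extend a probability space $\cD$, and that all these systems restrict on $\Gamma$ to the same system $(\cD_I)_{I\subset\Gamma}$, with $\cD_\Gamma=\cD$. For $I\subset\Lambda$ we abbreviate $\cP^\nu_I=\cP^\nu_{I\cap\Lambda^\nu}$ and $\cD_I=\cD_{I\cap\Gamma}$.

\begin{Theorem}\label{thm:amalgam}
In the amalgamated free product of the $\cP^\nu$ over $\cD$, the algebras $\cP_I=\bigvee_\nu\cP^\nu_I$ form a flag system on $\Lambda$.
\end{Theorem}

An \emph{$I$-word} is an analytic element of $\cD_I$ (of length $0$), or a reduced word whose letters are analytic and lie in the respective algebras $\cP^\nu_I$. Since $E_\cD(\cP^\nu_I)=\cD_I$, the $I$-words span a strongly dense $*$-subalgebra of $\cP_I$. An \emph{$(I,J)$-word} is a reduced word
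\[
x_1\cdots x_r\,h\,y_1\cdots y_s\qquad(r,s\ge0)
\]
with analytic letters such that, for the respective indices $\nu$, each $x_l$ lies in $\cP^\nu_I$, each $y_l$ lies in $\cP^\nu_J$, and $h$ lies in $\cP^\nu\cap[\cP^\nu_I\cP^\nu_J]$.

\begin{Lemma}\label{lem:span}
The space $[\cP_I\cP_J]$ is contained in the closed span $V$ of $\cD_I\cD_J$ and the $(I,J)$-words.
\end{Lemma}

\begin{proof}
We show that $xy\in V$ for every $I$-word $x$ of length $p$ and every $J$-word $y$ of length $q$, by induction on $p+q$. This is clear if $p=q=0$. If exactly one length vanishes, absorb that factor into the adjacent letter to get an $(I,J)$-word. So let $x=x'x_p$ and $y=y_1y'$, with last letter $x_p$ and first letter $y_1$. If these letters belong to different indices $\nu$, then $xy$ is an $(I,J)$-word with $h=x_p$.

Otherwise write $x_py_1=h+d$ with $d=E_\cD(x_py_1)$. The flag condition in $\cP^\nu$ gives $d\in[\cD_I\cD_J]$. Hence $h\in[\cP^\nu_I\cP^\nu_J]$, and $x'hy'$ is an $(I,J)$-word. As $x'R_{y'}$ is bounded, $x'dy'$ lies in the closed span of the elements $(x'd_1)(d_2y')$ with analytic $d_1\in\cD_I$ and $d_2\in\cD_J$. These lie in $V$ by induction.
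\end{proof}

The main step is the removal of the first letter under $E_K=E_{\cP_K}$.

\begin{Lemma}\label{lem:peel}
Let $x\in\cP^\nu_I$, and let $w$ be a reduced word with analytic letters which does not begin in $\cP^\nu$. Then $E_K(xw)$ lies in the closed span of the elements $fE_K(dw)$ with $f\in\cP^\nu_{I\cap K}$ and analytic $d\in\cD_I$.
\end{Lemma}

\begin{proof}
Write $x=\xi+\eta$, where $\xi$ is the orthogonal projection of $x$ onto the subspace $[\cP^\nu_{I\cap K}\cD_I]$ of $[\cP^\nu_I]$. Since $e_KR_w(fd)=fE_K(dw)$, the vector $e_KR_w\xi$ lies in the stated span. It remains to prove $e_KR_w\eta=0$.

Let $z\in\cP^\nu_K$ and $d\in\cD$. The flag condition in $\cP^\nu$ gives $E_{\cP^\nu_I}(zd)\in[\cP^\nu_{I\cap K}\cD_I]$. As $\eta\in[\cP^\nu_I]$, we get $\langle d,z^*\eta\rangle=\langle E_{\cP^\nu_I}(zd),\eta\rangle=0$. Thus
\begin{equation}\label{eq:perp}
e_\cD(z^*\eta)=0\qquad(z\in\cP^\nu_K).
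\end{equation}
Every $K$-word has the form $zv$, where $z\in\cP^\nu_K$ and $v$ is either $1$ or a reduced word not beginning in $\cP^\nu$. For $a\in\cP^\nu$ the word $v^*(a-E_\cD(a))w$ is reduced, so $\langle v,R_wa\rangle=\langle v,R_we_\cD a\rangle$. By continuity this holds for all $a\in[\cP^\nu]$. With \eqref{eq:perp} we obtain
\[
\langle zv,R_w\eta\rangle=\langle v,R_wz^*\eta\rangle=\langle v,R_we_\cD z^*\eta\rangle=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amalgam}]
Fix $K$. The $K$-words of length $0$, and those of length $1$ with index $\nu$, span $[\cP^\nu_K]$. All other $K$-words are orthogonal to $\cP^\nu$. Hence $E_K=E_{\cP^\nu_K}$ on $\cP^\nu$. The flag condition in $\cP^\nu$ now shows that
\begin{equation}\label{eq:goal}
E_K(u)\in[\cP_{I\cap K}\cP_{J\cap K}]
\end{equation}
if $u\in\cD_I\cD_J$ or if $u$ is an $(I,J)$-word of length $1$. By Lemma \ref{lem:span}, it suffices to extend \eqref{eq:goal} to all $(I,J)$-words $u$. We use induction on the length, for all pairs $(I,J)$ at once.

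By Lemma \ref{lem:adjoint}, $u^*$ is a $(J,I)$-word, and the claims for $u$ and $u^*$ are equivalent. So we may assume $r\ge1$ and write $u=x_1w$. For analytic $d\in\cD_I$, the product $dw$ is a shorter $(I,J)$-word and hence satisfies \eqref{eq:goal}. The space in \eqref{eq:goal} is invariant under left multiplication by $\cP_{I\cap K}$. So Lemma \ref{lem:peel} completes the induction.
\end{proof}

\section{Flag independent sequences are transversals}\label{sec:converse}

The following result contains (F$_2$) $\Rightarrow$ (A) and completes the equivalences in Theorem \ref{thm:main}.

\begin{Theorem}\label{thm:converse}
Let $\cM=\cN\vee\bigvee_kA_k$, and let $(\cP_I)_{I\subset\N}$ be a flag system in an extension $\cP$ of $\cM$, with $A_k\subset\cP_{\{k\}}$ and $E_\emptyset|_\cM=E_\cN$. Then $(A_k)$ is an $\cN$-transversal of an exchangeable sequence whose tail algebra is $\cP_\emptyset$.
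\end{Theorem}

\begin{proof}
We replace each index $k$ in turn by infinitely many copies $(k,i)$. Let
\[
\Lambda_r=\{(k,i)\in\N\times\N: k<r\text{ or }i=0\}.
\]
For a finite permutation $\pi\in\Sinf$, let $\pi_k$ send $(k,i)$ to $(k,\pi(i))$ and fix all points outside the row $k$. We construct extensions $\cQ^0\subset\cQ^1\subset\cdots$, flag systems $(\cQ^r_I)_{I\subset\Lambda_r}$ in them, and state-preserving actions $\rho_k$ of $\Sinf$ on $\cQ^r$ for $k<r$. Each stage extends the previous one, and
\begin{equation}\label{eq:cov}
\rho_k(\pi)(\cQ^r_I)=\cQ^r_{\pi_k(I)},\qquad \rho_k(\pi)|_{\cQ^r_I}=\id\ \text{ if }\pi_k|_I=\id .
\end{equation}

Start with $\cQ^0=\cP$ and $\cQ^0_{I\times\{0\}}=\cP_I$. Given stage $r$, put $\Gamma=\Lambda_r\setminus\{(r,0)\}$ and $\cD=\cQ^r_\Gamma$. Let $\cQ^{r+1}$ be the amalgamated free product over $\cD$ of copies $\lambda_i(\cQ^r)$, $i\in\N$, and identify $\cQ^r$ with $\lambda_0(\cQ^r)$. For $I\subset\Lambda_{r+1}$, let $I^i$ be the set $I\cap\Gamma$, with $(r,0)$ adjoined if $(r,i)\in I$. By Theorem \ref{thm:amalgam}, the algebras
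\[
\cQ^{r+1}_I=\bigvee_i\lambda_i(\cQ^r_{I^i})
\]
form a flag system. It agrees with the old one for $I\subset\Lambda_r$. For $k<r$ the automorphism $\rho_k(\pi)$ preserves $\cD$, and so commutes with $E_\cD$. By (P1) and (P3), the formulas
\[
\rho_k(\pi)\lambda_i=\lambda_i\rho_k(\pi)\quad(k<r),\qquad\rho_r(\pi)\lambda_i=\lambda_{\pi(i)}
\]
define actions on $\cQ^{r+1}$. For $k<r$, property \eqref{eq:cov} is inherited from stage $r$. For $k=r$, its first part follows from $(\pi_r(I))^{\pi(i)}=I^i$. If $\pi_r|_I=\id$, then for each $i$ either $\pi(i)=i$ or $\cQ^r_{I^i}\subset\cD$. This gives the second part.

Let $\cQ$ be the inductive limit, and let $\cQ_I$ be generated by the increasing algebras $\cQ^r_{I\cap\Lambda_r}$. Then $\cQ_\emptyset=\cP_\emptyset$. Applying \eqref{eq:cs} at the finite stages gives
\begin{equation}\label{eq:disjoint}
E_{\cQ_I}E_{\cQ_J}=E_{\cP_\emptyset}\qquad(I\cap J=\emptyset).
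\end{equation}
Let $\kappa_{k,i}$ be the restriction to $\cP_{\{k\}}$ of $\rho_k((0\,i))$, where $(0\,0)$ is the identity. Its range is $\cQ_{\{(k,i)\}}$, and it fixes $\cP_\emptyset$ pointwise. By \eqref{eq:cov}, $\rho_l(\pi)\kappa_{k,i}=\kappa_{\pi_l(k,i)}$ for all $l$. A mixed moment involves only finitely many rows. So the distribution of the array $(\kappa_{k,i})$ does not change if each row is permuted separately.

Put $\cB_0=\bigvee_k\cP_{\{k\}}$, which contains $\cM$. By (P1), every function $f\colon\N\to\N$ gives a random variable
\[
\Phi_f\colon\cB_0\to\cQ,\qquad\Phi_f|_{\cP_{\{k\}}}=\kappa_{k,f(k)}.
\]
It fixes $\cP_\emptyset$ pointwise, so $E_{\cP_\emptyset}\Phi_f=E_{\cP_\emptyset}$ on $\cB_0$. Let $\kappa_i$ be $\Phi_f$ for the constant function $f=i$. Permuting all rows in the same way shows that $\kappa=(\kappa_i)_i$ is exchangeable.

The tail algebra $\cT$ of $\kappa$ contains $\cP_\emptyset$ and lies in $\cQ_{\N\times\{n,n+1,\dots\}}$ for every $n$. By \eqref{eq:disjoint}, $E_\cT=E_{\cP_\emptyset}$ on $\bigvee_{i<n}\kappa_i(\cB_0)$. By normality this holds on $\bigvee_i\kappa_i(\cB_0)$, so $\cT=\cP_\emptyset$.

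Finally, embed $\cM$ into $\cQ$ by $\Phi_\id$. Then $\Phi_\id(A_k)=\kappa_k(A_k)\subset\kappa_k(\cB_0)$, and $E_\cT\Phi_\id=E_\cN=\Phi_\id E_\cN$ on $\cM$.
\end{proof}

\section{Stationarity and gauge symmetries}\label{sec:stationary}

A flag system for a stationary sequence need not be compatible with the shift. We get around this by averaging the array just constructed.

\begin{Lemma}\label{lem:limit}
Let $S$ be countable. For each $n$, let $(\theta^n_s)_{s\in S}$ be random variables from $(\cA_0,\varphi_0)$ to some probability space. The limits along an ultrafilter of their mixed moments with analytic entries are the corresponding mixed moments of a family $(\theta_s)_{s\in S}$ of random variables.
\end{Lemma}

\begin{proof}
The limits define a state on the algebraic free product of $S$ copies of the analytic part of $\cA_0$. Let $H$ be its GNS space, with cyclic vector $\Omega$. Left multiplication by an analytic $a$ is bounded by $\|a\|$, right multiplication is bounded by $\|\sigma_{i/2}(a)\|$, and $R_a^*=R_{\sigma_{-i}(a^*)}$. Indeed, these statements are relations between moments and hold for each $n$ by (P4), so they hold on $H$ for each copy.

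Let $\cQ$ be the von Neumann algebra generated by the left multiplications. As $\Omega$ is cyclic for the right multiplications, it is separating for $\cQ$. By (P1), the copy $s$ extends to a state-preserving embedding $\theta_s\colon\cA_0\to\cQ$. In particular $H$ is separable. Let $e$ be the projection onto $[\theta_s(\cA_0)]\cong L^2(\cA_0)$. The right multiplications from the copy $s$ form a $*$-algebra which preserves this subspace and generates $\cA_0'$ on it. Hence $e\cQ e=\theta_s(\cA_0)e$, and compression by $e$ defines the state-preserving conditional expectation onto $\theta_s(\cA_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
Assume (b). Flag independence follows from Theorem \ref{thm:main}, and stationarity from
\[
(\kappa_{k+1}\gamma^{k+1}j)_k\eqd(\kappa_{k+1}\gamma^kj)_k\eqd(\kappa_k\gamma^kj)_k .
\]

Assume (a) and put $\cN=\cM^\tail$. By (P1) there is a random variable $\alpha\colon\cM\to\cM$ with $\alpha\iota_k=\iota_{k+1}$. It induces an isometry of $L^2(\cM)$ whose unitary part is $\bigcap_n[\alpha^n(\cM)]=[\cN]$. Therefore
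\begin{equation}\label{eq:wold}
\|E_\cN(\alpha(x))\|_2=\|E_\cN(x)\|_2\qquad(x\in\cM).
\end{equation}
Consider the following properties of an array $(\theta_{k,i})$ of random variables on $\cA_0$:
\begin{enumerate}
\item[(i)] its distribution is invariant under separate permutations of the rows;
\item[(ii)] $(\theta_{k,0})_k\eqd(\iota_k)_k$;
\item[(iii)] $\langle\Phi_0(x),\Phi_1(x)\rangle=\|E_\cN(x)\|_2^2$ for all $x\in\cM$.
\end{enumerate}
Here $\Phi_f$ is the random variable on $\cM$ with $\Phi_f\iota_k=\theta_{k,f(k)}$. It exists by (i), (ii) and (P1). Integer subscripts stand for constant functions.

The array $\theta_{k,i}=\kappa_{k,i}\iota_k$ from the proof of Theorem \ref{thm:converse} has all three properties; (iii) follows from \eqref{eq:disjoint}. By stationarity and \eqref{eq:wold}, so does each shifted array $(\theta_{k+n,i})_{k,i}$. So does the direct sum of the first $N$ shifted arrays, with the averaged state. It suffices to test (i)--(iii) on polynomials with analytic entries, where they are affine relations between moments. Letting $N\to\infty$ along a free ultrafilter, Lemma \ref{lem:limit} yields an array, again denoted by $\theta$, with (i)--(iii) and
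\[
(\theta_{k+1,i})_{k,i}\eqd(\theta_{k,i})_{k,i}.
\]

For this array put $\cB_0=\cM$ and $\kappa_i=\Phi_i$. Then $\kappa$ is exchangeable, $\alpha$ is a gauge symmetry of $\kappa$, and $\Phi_\id\iota_k=\kappa_k\alpha^k\iota_0$. Let $\cT$ be the tail algebra of $\kappa$, and let $x$ be a polynomial in the $\iota_k$. By Lemma \ref{lem:base}, (i) and (iii),
\[
\|E_\cT(\Phi_\id(x))\|_2^2=\lim_n\langle\Phi_\id(x),\Phi_{\id+n}(x)\rangle=\langle\Phi_0(x),\Phi_1(x)\rangle=\|E_\cN(x)\|_2^2 .
\]
The outer equality extends to all $x\in\cM$. Identify $\cM$ with $\Phi_\id(\cM)$. Then $E_\cT$ fixes $\cN$ and annihilates $\cM\cap\ker E_\cN$, so $E_\cT|_\cM=E_\cN$. This is (b), with $\gamma=\alpha$ and $j=\iota_0$.
\end{proof}

\section{Commuting squares do not imply flag independence}\label{sec:examples}

By Lemma \ref{lem:stat}, the two examples of this section complete the proof of Theorem \ref{thm:main}. We abbreviate $\cP_{\{1,2\}}$ by $\cP_{12}$, and so on.

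\begin{Example}[(D) does not imply (F$_1$)]
Let $G$ be the group of order $16$ generated by the three Pauli matrices $g_1,g_2,g_3$. Put $A_k=L(\langle g_k\rangle)\subset L(G)$, with the canonical trace. No $g_k$ lies in the subgroup generated by the other two, so the $A_k$ are full $\C$-independent. Any two of the generators have the same commutator $z\ne e$. For a system as in (F$_1$), the group unitary of $z$ would lie in $\cP_{12}\cap\cP_{13}\cap\cP_{23}=\cP_\emptyset$. It would then equal its trace, which is $0$.
\end{Example}

The second example shows that flag independence imposes an associative law. It is based on the quadrangle criterion for group tables \cite{DK74}, which fails for the following Latin square on $L=\{0,\dots,4\}$:
\[
\begin{array}{c|ccccc}
\circ&0&1&2&3&4\\\hline
0&0&1&2&3&4\\
1&1&0&3&4&2\\
2&2&3&4&0&1\\
3&3&4&1&2&0\\
4&4&2&0&1&3
\end{array}
\]
Let $Q=\ell^\infty(L\times L)$ carry the uniform measure. Let $x_a$, $y_b$ and $z_c$ be the indicator functions of the row $a$, the column $b$ and the symbol $c$. Then
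\begin{equation}\label{eq:latin}
x_ay_b=x_az_{a\circ b}=y_bz_{a\circ b}.
\end{equation}
The three families span pairwise independent subalgebras $X,Y,Z$. In the tracial free product $M=Q*L(\mathbb F_3)$, with free generators $u_1,u_2,u_3$, put
\[
A_1=W^*(u_1,\,u_3^*Zu_3),\qquad A_2=W^*(u_2,\,u_1^*Xu_1),\qquad A_3=W^*(u_3,\,u_2^*Yu_2).
\]

\begin{Theorem}\label{thm:latin}
The family $(A_1,A_2,A_3)$ is $1$-flag $\C$-independent but not flag $\C$-independent.
\end{Theorem}

\begin{proof}
Choose orthonormal bases $\mathfrak X,\mathfrak Y,\mathfrak Z$ of the trace-zero parts of $X,Y,Z$. Extend their union to an orthonormal basis $\mathfrak Q$ of the trace-zero part of $Q$. The words
\[
g_0q_1g_1\cdots q_ng_n\qquad(n\ge0,\ q_l\in\mathfrak Q,\ g_l\in\mathbb F_3,\ g_1,\dots,g_{n-1}\ne e)
\]
form an orthonormal basis of $L^2(M)$. The algebra $M_{12}=A_1\vee A_2$ is generated by $u_1,u_2$, $X$ and $u_3^*Zu_3$. So $[M_{12}]$ is spanned by $1$ and the products of elements of $\langle u_1,u_2\rangle\setminus\{e\}$, $\mathfrak X$ and $u_3^*\mathfrak Zu_3$ in which neighbours come from different sets. Each such product is a basis word. The same holds cyclically for $M_{23}$ and $M_{13}$. Hence the three conditional expectations commute.

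A basis word in all three algebras has its letters $q_l$ in
\[
(\mathfrak X\cup\mathfrak Z)\cap(\mathfrak Y\cup\mathfrak X)\cap(\mathfrak Z\cup\mathfrak Y)=\emptyset .
\]
So it lies in $\langle u_1,u_2\rangle\cap\langle u_2,u_3\rangle\cap\langle u_1,u_3\rangle=\{e\}$. Thus $I\mapsto\bigcap_{k\notin I}M_{\{1,2,3\}\setminus\{k\}}$ is a $1$-flag system with base $\C$. This proves the first claim.

Suppose now that $(\cP_I)$ is a flag system in an extension, with $A_k\subset\cP_k$ and $E_\emptyset|_M=\psi$. Then $X\subset\cP_{12}$, $Y\subset\cP_{23}$ and $Z\subset\cP_{13}$. Since $u_1\in\cP_1$ and $u_1^*x_au_1\in\cP_2$,
\[
E_1(x_a)=u_1E_1(u_1^*x_au_1)u_1^*=\tfrac15 .
\]
Likewise $E_2(y_b)=E_3(z_c)=\frac15$. Now \eqref{eq:latin} and \eqref{eq:cs} give
\begin{equation}\label{eq:table}
\begin{aligned}
E_{13}(x_ay_b)&=E_1(x_a)\,z_{a\circ b}=\tfrac15z_{a\circ b},\\
E_{23}(x_az_{a\circ b})&=y_b\,E_3(z_{a\circ b})=\tfrac15y_b,\\
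E_{12}(z_{a\circ b}y_b)&=x_a\,E_2(y_b)=\tfrac15x_a .
\end{aligned}
\end{equation}
For $\{i,j,k\}=\{1,2,3\}$, $v\in\cP_{ij}$ and $w\in\cP_{jk}$, we have the operator identity
\[
e_ive_jwe_k=e_ive_{ij}e_{jk}we_k=e_ivwe_k=e_iE_{ik}(vw)e_k .
\]
Put $\mathsf X_a=5e_1x_ae_2$, $\mathsf Y_b=5e_2y_be_3$ and $\mathsf Z_c=5e_1z_ce_3$. By \eqref{eq:table},
\[
\mathsf X_a\mathsf Y_b=\mathsf Z_{a\circ b},\qquad\mathsf X_a^*\mathsf Z_{a\circ b}=\mathsf Y_b,\qquad\mathsf Z_{a\circ b}\mathsf Y_b^*=\mathsf X_a .
\]
Therefore, for all $a,b,c,d\in L$,
\[
\mathsf Z_{c\circ d}=\mathsf X_c\mathsf Y_d=\mathsf Z_{c\circ b}\mathsf Y_b^*\mathsf X_a^*\mathsf Z_{a\circ d}=\mathsf Z_{c\circ b}\mathsf Z_{a\circ b}^*\mathsf Z_{a\circ d}.
\]
The choices $(a,b,c,d)=(0,0,1,1)$ and $(2,3,4,4)$ give $\mathsf Z_0=\mathsf Z_1\mathsf Z_0^*\mathsf Z_1=\mathsf Z_3$.

So the selfadjoint element $h=z_0-z_3$ satisfies $e_3he_1=0$, that is, $\psi(qhp)=0$ for $p\in\cP_1$ and $q\in\cP_3$. For analytic $q$, the KMS condition gives $\langle h,pq\rangle=\psi(\sigma_i(q)hp)=0$. Hence $h\perp[\cP_1\cP_3]$. But the first line of \eqref{eq:table} and the flag condition show that $h\in[\cP_1\cP_3]$. Thus $h=0$, a contradiction.
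\end{proof}

\section{The tail algebra may have to grow}\label{sec:tail}

\begin{Theorem}\label{thm:tail}
There is a stationary, flag $\C$-independent random sequence in a tracial probability space which is not a $\C$-transversal of any spreadable sequence with trivial tail algebra.
\end{Theorem}

By Theorem \ref{thm:converse}, no flag system for this sequence has base $\C$. So the freedom to enlarge the conditioning algebra is needed in both of our definitions.

The example uses secret sharing. Two anticommuting matrices are each split into three shares, and the family sees at most two shares at a time. By Lemma \ref{lem:stat} and Theorem \ref{thm:main}, it suffices to find algebras $A_1,\dots,A_4$ satisfying Lemmas \ref{lem:yes} and \ref{lem:no} below.

To each $i\in\N$ attach a uniform random element $\ell_i\in\{1,2,3\}$, and uniform random elements $r^1_i,r^2_i$ of the group $\{r\in\{\pm1\}^3: r(1)r(2)r(3)=1\}$. All these variables are independent. Let $\Omega$ be their product space and $\cC=M_2(\C)\otimes L^\infty(\Omega)$, with its natural trace. The group $\Sinf$ acts on $\cC$ by permuting the indices. Fix anticommuting selfadjoint unitaries $\Sigma^1,\Sigma^2\in M_2(\C)$. For $a\in\{1,2\}$ and $l\in\{1,2,3\}$ put
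\[
p_i(l)=1_{\{\ell_i=l\}},\qquad x^a_{ij}=r^a_j(\ell_i)\,\Sigma^a,\qquad t^{a,l}_{ij}=r^a_i(l)\,r^a_j(l).
\]
We single out fourteen unitaries: the $x^a_{ij}$ with $i\in\{3,4\}$ and $j\in\{1,2\}$, and the $t^{a,l}_{12}$. Number them by $\nu$. Write the $\nu$-th as $u^\nu_{i_\nu j_\nu}$, where $(u^\nu_{ij})_{i,j}$ is the array $(x^a_{ij})_{i,j}$ or $(t^{a,l}_{ij})_{i,j}$ from which it is taken.

Next we realize these unitaries as commutators of elements with a single index. Adjoin to $\cC$ freely a free family of Haar unitaries $w^\nu_j$, $j\in\N$. Multiplying these on the left by unitaries of $\cC$ gives again a free family of Haar unitaries, free from $\cC$. So for each $(\nu,i)$ there is a trace-preserving automorphism which sends $w^\nu_j$ to $u^\nu_{ij}w^\nu_j$ for all $j$, and which fixes $\cC$ and all $w^\mu_j$ with $\mu\ne\nu$. Let $\hat\cC$ be the crossed product by the resulting action of a free group, with generators $v^\nu_i$. Then
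\[
u^\nu_{ij}=v^\nu_iw^\nu_j(v^\nu_i)^*(w^\nu_j)^*.
\]
The action of $\Sinf$ extends to $\hat\cC$ by permuting lower indices. For $k=1,\dots,4$, let $A_k$ be generated by the $v^\nu_k$ with $i_\nu=k$, the $w^\nu_k$ with $j_\nu=k$ and, if $k\in\{3,4\}$, the $p_k(l)$. Put $M=\bigvee_kA_k$. Note that $u^\nu_{i_\nu j_\nu}\in A_{i_\nu}\vee A_{j_\nu}$.

\begin{Lemma}\label{lem:yes}
The family $(A_k)$ is a $\C$-transversal of an exchangeable sequence.
\end{Lemma}

\begin{proof}
Let $\cB_i$ be generated by all $p_i(l)$, $v^\nu_i$ and $w^\nu_i$. The transpositions $(0\,i)$ restrict to an exchangeable sequence $\kappa_i\colon\cB_0\to\cB_i$, and $A_k\subset\cB_k$. Its tail algebra $\cT$ is fixed pointwise by $\Sinf$.

For finite $F\subset\N$, let $\cC_F$ be generated by $\cC$ and the $v^\nu_i,w^\nu_i$ with $i\in F$. Comparing reduced words gives $E_{\cC_F}E_{\cC_{F'}}=E_\cC$ for disjoint $F,F'$. If $x$ is fixed by $\Sinf$, then $\|x-E_{\cC_F}(x)\|_2$ depends only on $|F|$ and tends to $0$ as $|F|\to\infty$. Hence $x\in\cC$. By the Hewitt--Savage zero-one law, $\cT\subset M_2(\C)$. It remains to show that $E_{M_2(\C)}$ is scalar on $M$.

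Let $M^0\subset\cC$ be generated by the fourteen unitaries and the $p_3(l),p_4(l)$. Then $M$ is the crossed product of $M^0*W^*(w^\nu_{j_\nu}:\nu)$ by the free group on the $v^\nu_{i_\nu}$. So $E_\cC(M)=M^0$. A monomial in the generators of $M^0$ has the form $f\,(\Sigma^1)^{n_1}(\Sigma^2)^{n_2}$, where $f\in L^\infty(\Omega)$ and $n_a$ counts its factors $x^a_{ij}$. If $n_1$ and $n_2$ are even, its expectation is scalar.

Suppose that $n_a$ is odd. For each value of $(\ell_3,\ell_4)$, choose $r$ with $r(1)r(2)r(3)=1$ and $r(\ell_3)=r(\ell_4)=-1$. Multiply both $r^a_1$ and $r^a_2$ by this $r$. This transformation preserves the measure, reverses the signs of the four generators $x^a_{ij}$, and fixes the other generators. Hence $\int f=0$.
\end{proof}

\begin{Lemma}\label{lem:no}
The family $(A_k)$ is not a $\C$-transversal of a spreadable sequence with trivial tail algebra.
\end{Lemma}

\begin{proof}
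Suppose that it is. Form $\cR$ and the system \eqref{eq:system} for this spreadable sequence, and put $E=E_{12}$. By \eqref{eq:cs}, $E(p_3(l))=E(p_4(l))=\frac13$. Moreover $E(\xi\eta)=E(\xi)E(\eta)$ whenever one factor lies in $\cP_{123}$ and the other in $\cP_{124}$.

For $i\in\{3,4\}$ and $j\in\{1,2\}$, consider the selfadjoint elements
\[
y^a_{ij}(l)=p_i(l)\,x^a_{ij}=p_i(l)\,r^a_j(l)\,\Sigma^a\in A_i\vee A_j .
\]
The following identities hold in $M$:
\begin{gather*}
y^a_{3j}(l)\,p_4(l)=p_3(l)\,y^a_{4j}(l),\qquad y^a_{3j}(l)\,y^a_{4j}(l)=p_3(l)\,p_4(l),\\
y^a_{31}(l)\,y^a_{42}(l)=t^{a,l}_{12}\,p_3(l)\,p_4(l),\qquad
y^a_{3j}(l)\,y^{a'}_{4j'}(l')=(-1)^{a-a'}y^{a'}_{4j'}(l')\,y^a_{3j}(l).
\end{gather*}
Apply $E$ to them. By the first we may put $G^a_j(l)=3E(y^a_{3j}(l))=3E(y^a_{4j}(l))$. The others become
\[
G^a_j(l)^2=1,\qquad G^a_1(l)G^a_2(l)=t^{a,l}_{12},\qquad G^a_j(l)G^{a'}_{j'}(l')=(-1)^{a-a'}G^{a'}_{j'}(l')G^a_j(l).
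\]
Since $\prod_lt^{a,l}_{12}=1$, we obtain unitaries
\[
b^a=G^a_1(1)G^a_1(2)G^a_1(3)=G^a_2(1)G^a_2(2)G^a_2(3),\qquad b^1b^2=-b^2b^1 .
\]
By Lemma \ref{lem:move}, $E$ maps $\cR_{\{1,3\}}$ into $\cR_U$ and $\cR_{\{2,4\}}$ into $\cR_V$, where
\[
U=\{1\}\cup(\Q\cap(3,4)),\qquad V=\{2\}\cup(\Q\cap(4,5)).
\]
So $b^a\in\cR_U\cap\cR_V$. The sets $U$ and $V$ are disjoint, and every finite subset of $\Q$ is order isomorphic to a subset of $\N$. As the tail algebra is trivial, Theorem \ref{thm:koestler} shows that $\cR_U$ and $\cR_V$ are $\C$-independent. Thus $b^1$ and $b^2$ are scalars, which is absurd.
\end{proof}

This proves Theorem \ref{thm:tail}.

\section{Some applications and outlook}\label{sec:applications}

\subsection{Every commuting square comes from exchangeability}
Proposition \ref{prop:easy} and Theorem \ref{thm:converse} show that Theorem \ref{thm:koestler} is already optimal for two variables.

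\begin{Corollary}
Let $A_0,A_1$ be conditioned subalgebras which generate $(\cM,\psi)$ and satisfy $E_{A_0}E_{A_1}=E_\cN$. Some extension of $(\cM,\psi)$ carries an exchangeable sequence $\kappa$ with tail algebra $\cN$ such that $A_0\subset\kappa_0(\cB_0)$ and $A_1\subset\kappa_1(\cB_0)$.
\end{Corollary}

\subsection{An intrinsic criterion for group algebras}
The obstruction of Theorem \ref{thm:latin} does not occur for subgroups.

\begin{Proposition}
Let the countable group $G$ be generated by subgroups $H_k$, $k\in\N$. Put $G_k=\langle H_l:l\ne k\rangle$ and $G_\infty=\bigcap_kG_k$. Then $(L(H_k))_k$ is flag $\C$-independent for the canonical trace if and only if $G_\infty=\{e\}$.
\end{Proposition}

\begin{proof}
Assume (F$_1$) and let $g\in G_\infty$. Its group unitary lies in $\cP_F$ for some finite $F$, and in $\cP_{\N\setminus\{k\}}$ for each $k\in F$. So it lies in $\cP_\emptyset$ and is scalar. Hence $g=e$.

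Conversely, let $G_\infty=\{e\}$. Put $V=\bigoplus_{k,i\in\N}\Z[G/G_k]$, and let $\delta_{k,i}$ be the trivial coset in the summand $(k,i)$. For $f\colon\N\to\N$ define an injective homomorphism
\[
\phi_f\colon G\to V\rtimes G,\qquad\phi_f(g)=\Big(\sum_k(\delta_{k,f(k)}-g\delta_{k,f(k)}),\,g\Big).
\]
The sum is finite, since $g\in G_k$ for almost all $k$. Permutations of the index $i$ are automorphisms of $V\rtimes G$. So the constant functions give an exchangeable sequence $\phi_i\colon L(G)\to L(V\rtimes G)$. Moreover $\phi_\id=\phi_k$ on $H_k$.

The tail algebra is the group algebra of $\bigcap_n\langle\phi_i(G):i\ge n\rangle$. An element of this group has the form $(0,g)$. The endomorphism of $V\rtimes G$ given by $\delta_{k,i}\mapsto\delta_{k,0}$ fixes $(0,g)$ and maps every $\phi_i(G)$ into $\phi_0(G)$. Hence $(0,g)=\phi_0(g)$, which means $g\in G_\infty$. So the tail algebra is trivial, and Theorem \ref{thm:main} applies.
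\end{proof}

For the Artin generators of the braid group $\mathbb B_\infty$ we have $G_\infty=\{e\}$, because standard parabolic subgroups intersect as their generating sets do \cite{vdL83}. These generators form a stationary, full $\C$-independent sequence which is not spreadable \cite{GK09}. By Theorem \ref{thm:stationary}, this counterexample to the converse of Theorem \ref{thm:koestler} is obtained from an exchangeable sequence by twisting with a gauge symmetry. The stationary sequences from Section \ref{sec:examples} cannot be obtained in this way.

\subsection{Open questions}
Flag independence refers to an extension of the given probability space. We have replaced it by a condition inside $\cM$ for pairs, for commutative algebras and for subgroups. We do not know such a condition in general, even for three subalgebras of a matrix algebra. Also, faithfulness of the state is used throughout. It remains to be seen what takes the place of flag systems in the setting of \cite{DR26}.

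\end{document}
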